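\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\EE{\mathcal{E}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\PW{\operatorname{PW}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ep{\varepsilon}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

\title{The index of positivity of the Hermite functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The index of positivity of a linear functional is the supremum of the exponents for which its Cauchy power is positive definite. We show that the index of the Hermite functional is $2$, which settles a question left open by Chammam. This follows from a formula for the index of an arbitrary positive definite functional in terms of the boundary argument of Cauchy transforms. We also describe how positivity is lost. As the exponent $\lambda$ decreases to $2$, the first negative Hankel determinant has order asymptotic to $32\kappa_1^2\pi^{-3}(\lambda-2)^{-2}$, where $\kappa_1$ is the lowest sloshing eigenvalue of a half-plane with an aperture. The higher sloshing eigenvalues govern the later negative eigenvalues of the Hankel matrices. Finally, we compute the indices of the Laguerre, generalized Hermite and Jacobi functionals for all parameters.
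\end{abstract}

\maketitle

\section{Introduction}

A \emph{functional} in this paper is a linear map $u:\RR[x]\to\RR$ with $u(1)=1$. Its \emph{moments} are $u_n=u(x^n)$, and its \emph{Hankel matrices} and \emph{Hankel determinants} are
\[
M_n(u)=(u_{i+j})_{i,j=0}^n,\qquad \Delta_n(u)=\det M_n(u).
\]
The functional is \emph{positive definite} if $\Delta_n(u)>0$ for all $n\ge0$. The \emph{Cauchy product} of $u$ and $v$ is the functional with moments $\sum_{k=0}^n u_kv_{n-k}$. It is one of the basic operations in Maroni's algebraic theory of orthogonal polynomials \cite{Maroni}. For real $\lambda$, the \emph{Cauchy power} $u^\lambda$ is given by the identity of formal power series
\[
\sum_{n\ge0}(u^\lambda)_n\,t^n=\Bigl(\sum_{n\ge0}u_nt^n\Bigr)^{\lambda}.
\]

\begin{defn}
The \emph{index of positivity} of a positive definite functional $u$ is
\[
\Ind(u)=\sup\{\lambda>0: u^\lambda\text{ is positive definite}\}.
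\]
\end{defn}

See Chammam \cite{Chammam} and the references there for earlier work on this index. Only positive exponents are of interest, because $\Delta_1(u^\lambda)=\lambda\Delta_1(u)-\binom\lambda2u_1^2$ is not positive for $\lambda\le0$.

The \emph{Hermite functional} is
\[
\HH(P)=\int_\RR P(x)\varphi(x)\,dx,\qquad \varphi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}.
\]
The choice of variance is immaterial, since dilations commute with Cauchy powers and preserve the signs of Hankel determinants. The odd moments of $\HH^\lambda$ vanish, and for example
\[
(\HH^\lambda)_2=\lambda,\qquad (\HH^\lambda)_4=\frac{\lambda(\lambda+5)}2,\qquad
\Delta_2(\HH^\lambda)=\frac{\lambda^2(5-\lambda)}{2}.
\]
Let $N(\lambda)$ be the smallest $n$ with $\Delta_n(\HH^\lambda)<0$. Chammam \cite[Section~7]{Chammam} computed the following values.
\[
\begin{array}{c|cccccccc}
\lambda&3.5&3.3&3.1&2.9&2.7&2.5&2.3&2.2\\ \hline
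N(\lambda)&6&8&8&12&16&28&64&128
\end{array}
\]
For $\lambda=2.1$ he found that all determinants up to $\Delta_{199}$ are positive. His shorter, earlier computation had suggested an index between $2.5$ and $2.7$. Computations of this kind give only upper bounds, and the value of $\Ind(\HH)$ was left open. In this paper we determine it.

\begin{thm}\label{thm:hermite}
The functional $\HH^\lambda$ is positive definite if and only if $0<\lambda\le2$. In particular, $\Ind(\HH)=2$.
\end{thm}

We obtain this from a formula that holds for every positive definite functional. A \emph{representing measure} of $u$ is a probability measure $\mu$ on $\RR$ with moments $u_n$. Its \emph{Cauchy transform} and its \emph{phase} are
\[
G_\mu(z)=\int_\RR\frac{d\mu(t)}{z-t},\qquad
\theta_\mu(x)=\lim_{y\downarrow0}\bigl|\arg\bigl((x+iy)\,G_\mu(x+iy)\bigr)\bigr|,
\]
where the argument is taken in $(-\pi,\pi)$. The limit exists for almost every $x\in\RR$, and we write $\norm{\theta_\mu}_\infty$ for its essential supremum.

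\begin{thm}\label{thm:index}
Let $u$ be a positive definite functional. Then $1\le\Ind(u)<\infty$ and
\[
\Ind(u)=\max_\mu\frac{\pi}{\norm{\theta_\mu}_\infty},
\]
where $\mu$ ranges over the representing measures of $u$. The functional $u^\lambda$ is positive definite for $0<\lambda<\Ind(u)$ and has no representing measure for $\lambda>\Ind(u)$.
\end{thm}

No growth or determinacy condition is imposed in Theorem~\ref{thm:index}. The idea behind it, that a Cauchy transform is encoded by its boundary argument, is classical. It underlies the exponential representation of Aronszajn and Donoghue \cite{AD} and the Markov--Krein correspondence \cite{Kerov,KN}.

Theorem~\ref{thm:hermite} does not explain why the determinants stay positive for so long when $\lambda$ is slightly larger than $2$. To describe this, consider the quadratic form
\begin{equation}\label{eq:E}
\EE(f)=-\frac1\pi\int_{-1}^1\int_{-1}^1 f(s)f(t)\log|s-t|\,ds\,dt
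\end{equation}
on the space $L^2_0$ of real functions $f\in L^2(-1,1)$ with $\int f=0$. It is the form of a compact positive operator, whose eigenvalues we denote by $1/\kappa_1\ge1/\kappa_2\ge\cdots>0$. The numbers $\kappa_j$ are known in hydrodynamics as the \emph{sloshing eigenvalues} of a half-plane covered by a rigid lid with aperture $(-1,1)$, see \cite{Davis,HTW}. Numerically $\kappa_1\approx2.006$, but our proofs do not use this value.

\begin{thm}\label{thm:critical}
Let $c_j=32\kappa_j^2/\pi^3$, and let $c>0$ be different from every $c_j$. If $\lambda>2$ is sufficiently close to $2$ and $n=\flr{c/(\lambda-2)^2}$, then $M_n(\HH^\lambda)$ is nonsingular and has exactly $\#\{j:c_j<c\}$ negative eigenvalues. Moreover,
\[
\lim_{\lambda\downarrow2}\,(\lambda-2)^2N(\lambda)=\frac{32\kappa_1^2}{\pi^3}.
\]
\end{thm}

The limit is approximately $4.15$. For comparison, the table gives $(\lambda-2)^2N(\lambda)=7$, $5.76$ and $5.12$ for $\lambda=2.5$, $2.3$ and $2.2$.

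Here is the plan of the paper. In Section~\ref{sec:basic} we collect facts on moment problems, band-limited functions and Hermite functions. In Section~\ref{sec:index} we prove Theorem~\ref{thm:index}. In Section~\ref{sec:hermite} we prove Theorem~\ref{thm:hermite} and represent $\HH^\lambda$ by an explicit signed density. In Section~\ref{sec:critical} we use a scaling limit of this density to prove Theorem~\ref{thm:critical}. In Section~\ref{sec:other} we compute the index for other classical functionals, and in Section~\ref{sec:further} we list some remaining questions.

\section{Definitions and basic results}\label{sec:basic}

In this section we fix notation and state the classical results that we need. We write $\CC^+$ for the open upper half-plane and $\norm{\cdot}$ for the $L^2$ norm. All $L^2$ spaces are real.

\subsection{Moments and Cauchy transforms}

We say that a function $G$ on $\CC^+$ \emph{has the expansion of $u$} if, for every $k\ge0$,
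\begin{equation}\label{eq:expansion}
G(z)=\sum_{n=0}^{k-1}\frac{u_n}{z^{n+1}}+O(|z|^{-k-1})\qquad (z=iy,\ y\to\infty).
\end{equation}
The following facts can be found in \cite{Akhiezer,Schmudgen}. The first is Hamburger's theorem and the second is the Hamburger--Nevanlinna theorem \cite[Theorem~3.2.1]{Akhiezer}.

\begin{lem}\label{lem:moment}
Let $u$ be a functional.
\begin{enumerate}
\item It has a representing measure if and only if every $M_n(u)$ is positive semidefinite.
\item A function $G$ on $\CC^+$ is the Cauchy transform of a representing measure of $u$ if and only if $G$ is holomorphic, $\Im G\le0$, and $G$ has the expansion of $u$.
\item If a representing measure $\mu$ satisfies $\int e^{\delta|x|}d\mu<\infty$ for some $\delta>0$, then it is the only representing measure of $u$.
\end{enumerate}
\end{lem}

A functional with a representing measure $\mu$ is positive definite exactly when the support of $\mu$ is infinite.

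For a probability measure $\mu$ we have $\Im G_\mu<0$ on $\CC^+$. Hence
\[
G_\mu(z)=|G_\mu(z)|\,e^{-iA_\mu(z)},\qquad 0<A_\mu(z)<\pi,
\]
with $A_\mu$ harmonic. By Fatou's theorem \cite[Chapter~I]{Garnett}, a bounded harmonic function on $\CC^+$ has vertical limits at almost every real point and is the Poisson integral of these limits. We denote the boundary values of $A_\mu$ by $A_\mu(x)$. Since $\arg(zG_\mu(z))=\arg z-A_\mu(z)$, we have
\begin{equation}\label{eq:phase}
\theta_\mu(x)=\begin{cases}A_\mu(x)&\text{if $x>0$},\\ \pi-A_\mu(x)&\text{if $x<0$}.\end{cases}
\end{equation}
If $\mu$ has a density $w$ that is smooth near $x$, the Sokhotski--Plemelj formula gives
\begin{equation}\label{eq:plemelj}
G_\mu(x+i0)=\operatorname{p.v.}\!\int_\RR\frac{w(t)}{x-t}\,dt-i\pi w(x).
\end{equation}

\subsection{Band-limited functions and sloshing eigenvalues}

For $\tau>0$, the \emph{Paley--Wiener space} $\PW_\tau$ consists of the functions in $L^2(\RR)$ whose Fourier transform is supported in $[-\tau,\tau]$. These functions are smooth and their derivatives lie in $L^2(\RR)$. We put
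\[
\PW^0=\{g\in\PW_1:g(0)=0\},\qquad D(g)=\int_\RR\frac{g(y)^2}{|y|}\,dy .
\]

\begin{lem}\label{lem:sloshing}
The form $\EE$ is compact and positive definite on $L^2_0$, and
\begin{equation}\label{eq:minmax}
\frac1{\kappa_j}=\max_{\substack{W\subset\PW^0\\ \dim W=j}}\ \min_{\substack{g\in W\\ \norm g=1}}D(g).
\end{equation}
Moreover, $\kappa_1<\kappa_2$.
\end{lem}

\begin{proof}
The kernel in \eqref{eq:E} is square integrable, which gives compactness. By Plancherel's theorem, the map $f\mapsto g$ given by
\[
g(y)=\frac1{\sqrt{2\pi}}\int_{-1}^1f(s)(\cos sy+\sin sy)\,ds
\]
is an isometry from $L^2(-1,1)$ onto $\PW_1$. It takes $L^2_0$ onto $\PW^0$. For $f\in L^2_0$,
\[
g(y)^2+g(-y)^2=\frac1\pi\iint f(s)f(t)\bigl(\cos((s-t)y)-1\bigr)\,ds\,dt.
\]
We have $\int_0^\infty(1-\cos ry)e^{-\delta y}\,dy/y=\frac12\log(1+r^2/\delta^2)$ for $\delta>0$. Using $\int f=0$ once more, we obtain
\[
\int_\RR\frac{g(y)^2}{|y|}e^{-\delta|y|}\,dy=-\frac1{2\pi}\iint f(s)f(t)\log\bigl(\delta^2+(s-t)^2\bigr)\,ds\,dt .
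\]
Let $\delta\to0$, with monotone convergence on the left and dominated convergence on the right. This gives $D(g)=\EE(f)$. Thus $\EE$ is positive definite, and \eqref{eq:minmax} is the Courant--Fischer principle.

Even and odd functions are orthogonal both in $L^2_0$ and for $\EE$, so we can treat them separately. Suppose that $f\in L^2_0$ is even, and let $F(s)=\int_0^sf$. Then $F$ vanishes at $-1$, $0$ and $1$. Integration by parts shows that $g(y)/y$ is the image of $F$ under the isometry. By the Cauchy--Schwarz and Wirtinger inequalities,
\[
\EE(f)=D(g)\le\norm f\,\norm F\le\frac1\pi\norm f^2 .
\]
On odd functions, $\EE$ is unitarily equivalent to the form on $L^2(0,1)$ with kernel
\[
\frac1\pi\log\frac{s+t}{|s-t|}.
\]
This kernel is positive, so its largest eigenvalue is simple by Jentzsch's theorem. Testing with the constant function shows that this eigenvalue is at least $(2\log2)/\pi$, which exceeds $1/\pi$. Therefore $\kappa_1<\kappa_2$.
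\end{proof}

\subsection{Hermite functions}

Let $\psi_0,\psi_1,\dots$ be obtained by orthonormalizing $x^ke^{-x^2/4}$, $k\ge0$, in $L^2(\RR)$, and let $K_m(x,x')=\sum_{k<m}\psi_k(x)\psi_k(x')$. We use the differential equation
\begin{equation}\label{eq:oscillator}
-\psi_k''+\frac{x^2}4\psi_k=\Bigl(k+\frac12\Bigr)\psi_k
\end{equation}
and the sine kernel limit \cite[Lemma~3.5.1]{AGZ}: uniformly on bounded sets,
\begin{equation}\label{eq:sine}
\lim_{m\to\infty}\frac1{\sqrt m}K_m\Bigl(\frac y{\sqrt m},\frac{y'}{\sqrt m}\Bigr)=\frac{\sin(y-y')}{\pi(y-y')}.
\end{equation}
For $\gamma\ge1$ and $n\ge1$, define
\[
V_n^\gamma=\bigl\{Q(y)e^{-\gamma y^2/(4n)}:Q\in\RR[y],\ \deg Q\le n+1\bigr\},
\]
and let $\Pi_n^\gamma$ be the orthogonal projection of $L^2(\RR)$ onto $V_n^\gamma$.

\begin{lem}\label{lem:V}
Fix $\gamma\ge1$.
\begin{enumerate}
\item Every $h\in V_n^\gamma$ satisfies $\norm{h'}^2\le3\gamma\norm h^2$. If also $h(0)=0$, then $h(y)^2\le3\gamma|y|\norm h^2$ for all $y$.
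\item If $h_n\in V_n^\gamma$ converges weakly in $L^2$ to $g$ along a sequence $n\to\infty$, then $g\in\PW_{\sqrt\gamma}$.
\item If $g\in\PW_1$, then $\Pi^1_ng\to g$ in $L^2$ and uniformly on $\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $V_n^\gamma$ has the form $h(y)=\psi(y\sqrt{\gamma/n})$ with $\psi$ in the span of $\psi_0,\dots,\psi_{n+1}$. By \eqref{eq:oscillator} we have $\norm{\psi'}^2\le(n+\frac32)\norm\psi^2$, which gives the first inequality in (1). The second follows from $h(y)=\int_0^yh'$ and the Cauchy--Schwarz inequality.

Let $\Pi$ be the orthogonal projection onto $\PW_{\sqrt\gamma}$. Its kernel is $\sin(\sqrt\gamma(y-y'))/(\pi(y-y'))$. By \eqref{eq:sine}, the kernel
\[
\sqrt{\gamma/n}\,K_{n+2}\bigl(y\sqrt{\gamma/n},\,y'\sqrt{\gamma/n}\bigr)
\]
of $\Pi^\gamma_n$ converges to it uniformly on bounded sets. Compactly supported functions are dense in $L^2(\RR)$, so $\Pi_n^\gamma f\to\Pi f$ weakly for every $f$. Also $\norm{\Pi_n^\gamma f}^2=\langle\Pi_n^\gamma f,f\rangle\to\norm{\Pi f}^2$, so the convergence holds in norm.

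In the situation of (2), for every $f\in L^2(\RR)$ we now have
\[
\langle g,f\rangle=\lim\langle h_n,f\rangle=\lim\langle h_n,\Pi_n^\gamma f\rangle=\langle g,\Pi f\rangle .
\]
Hence $g=\Pi g$. In (3), the difference $r_n=\Pi_n^1g-g$ tends to $0$ in $L^2$, and $\norm{r_n'}$ is bounded by (1). Uniform convergence follows from $\sup r_n^2\le2\norm{r_n}\norm{r_n'}$.
\end{proof}

\section{Cauchy powers and the phase}\label{sec:index}

In this section we prove Theorem~\ref{thm:index}. The main point is that taking the $\lambda$th Cauchy power multiplies the phase by $\lambda$.

For a probability measure $\mu$, $\lambda>0$ and $z\in\CC^+$, define
\[
G_\mu^{[\lambda]}(z)=\frac{(zG_\mu(z))^\lambda}{z},
\]
where the principal branch of the power is used. This function is holomorphic because $\arg z-A_\mu(z)$ lies in $(-\pi,\pi)$. In polar form,
\begin{equation}\label{eq:polar}
G_\mu^{[\lambda]}(z)=|z|^{\lambda-1}|G_\mu(z)|^\lambda e^{-iB(z)},\qquad B(z)=\lambda A_\mu(z)-(\lambda-1)\arg z .
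\end{equation}
The function $B$ is bounded and harmonic. By \eqref{eq:phase} its boundary values are
\begin{equation}\label{eq:B}
B(x)=\begin{cases}\lambda\theta_\mu(x)&\text{if $x>0$},\\ \pi-\lambda\theta_\mu(x)&\text{if $x<0$}.\end{cases}
\end{equation}

\begin{prop}\label{prop:power}
Let $\mu$ be a representing measure of a functional $u$, and let $\lambda>0$ satisfy $\lambda\norm{\theta_\mu}_\infty\le\pi$. Then $u^\lambda$ has a representing measure $\nu$ with
\[
G_\nu=G_\mu^{[\lambda]},\qquad \theta_\nu=\lambda\theta_\mu\quad\text{almost everywhere}.
\]
If $0<\lambda\theta_\mu<\pi$ on a set of positive Lebesgue measure, then $u^\lambda$ is positive definite.
\end{prop}

\begin{proof}
By \eqref{eq:B}, the boundary values of $B$ lie in $[0,\pi]$. Since $B$ is their Poisson integral, $0\le B\le\pi$ on $\CC^+$. Thus $\Im G_\mu^{[\lambda]}\le0$.

Along the imaginary axis, $zG_\mu(z)$ has the asymptotic series $\sum_nu_nz^{-n}$, whose constant term is $1$. By the binomial series, $G_\mu^{[\lambda]}$ has the expansion of $u^\lambda$. Lemma~\ref{lem:moment}(2) now gives $\nu$. Since $\Im G_\nu<0$, we have $A_\nu=B$. Comparing \eqref{eq:phase} with \eqref{eq:B}, we get $\theta_\nu=\lambda\theta_\mu$.

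If $u^\lambda$ is not positive definite, then $\nu$ has finite support. In this case $G_\nu$ is a nonzero real rational function, so $\theta_\nu$ takes only the values $0$ and $\pi$ outside a finite set. This proves the last statement.
\end{proof}

Note that the condition $\lambda\norm{\theta_\mu}_\infty\le\pi$ is automatic for $0<\lambda\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $\Lambda$ be the set of $\lambda>0$ for which $u^\lambda$ has a representing measure, and let
\[
L=\sup_\mu\frac\pi{\norm{\theta_\mu}_\infty}\in[1,\infty],
\]
where $\mu$ ranges over the representing measures of $u$. Proposition~\ref{prop:power} shows that $(0,L)\subseteq\Lambda$.

Conversely, suppose that $\lambda\ge1$ and that $\nu$ represents $u^\lambda$. Apply Proposition~\ref{prop:power} to $\nu$ with the exponent $1/\lambda$. We obtain a representing measure $\mu$ of $(u^\lambda)^{1/\lambda}=u$ with $\theta_\mu=\theta_\nu/\lambda$. Therefore
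\begin{equation}\label{eq:attain}
\lambda\le\frac{\pi}{\norm{\theta_\mu}_\infty}\le L .
\end{equation}

Next we show that $\Lambda$ is bounded. Since $u_2>0$, there is a smallest $k\ge1$ with $u_k\ne0$. Then
\[
(u^\lambda)_k=\lambda u_k,\qquad (u^\lambda)_{2k}=\lambda u_{2k}+\binom\lambda2u_k^2 .
\]
For $\lambda\in\Lambda$ we must have $(u^\lambda)_k^2\le(u^\lambda)_{2k}$, and this fails for large $\lambda$. Hence $L<\infty$.

By Lemma~\ref{lem:moment}(1), $\Lambda$ is closed in $(0,\infty)$, so $\Lambda=(0,L]$. Taking $\lambda=L$ in \eqref{eq:attain} gives a representing measure $\mu$ with $\norm{\theta_\mu}_\infty=\pi/L$. Thus the supremum is attained. For $0<\lambda<L$ this measure satisfies $0<\lambda\norm{\theta_\mu}_\infty<\pi$, so $u^\lambda$ is positive definite by Proposition~\ref{prop:power}. It follows that $\Ind(u)=L$.
\end{proof}

\section{Cauchy powers of the Hermite functional}\label{sec:hermite}

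In this section and the next, $G$, $A$ and $\theta$ refer to the measure $\varphi(x)\,dx$.

Since $\varphi'(t)=-t\varphi(t)$, integration by parts gives $G'(z)=1-zG(z)$. Hence $G$ extends to an entire function, and $G(0)=-i\pi\varphi(0)$ by \eqref{eq:plemelj}. Solving the differential equation, we find that for real $x$
\begin{equation}\label{eq:G}
G(x)=R(x)-i\pi\varphi(x),\qquad R(x)=e^{-x^2/2}\int_0^xe^{t^2/2}\,dt .
\end{equation}
As $R(x)$ has the sign of $x$, equation \eqref{eq:phase} gives
\begin{equation}\label{eq:cossin}
|G|\cos\theta=|R|,\qquad |G|\sin\theta=\pi\varphi ,
\end{equation}
and therefore
\begin{equation}\label{eq:theta}
\theta(x)=\frac\pi2-\arctan\biggl(\sqrt{\frac2\pi}\int_0^{|x|}e^{t^2/2}\,dt\biggr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hermite}]
By Lemma~\ref{lem:moment}(3), $\HH$ has only one representing measure. By \eqref{eq:theta} we have $\norm\theta_\infty=\pi/2$. Theorem~\ref{thm:index} shows that $\HH^\lambda$ is positive definite for $0<\lambda<2$ and is not positive definite for $\lambda>2$. Since $0<2\theta(x)<\pi$ for $x\ne0$, Proposition~\ref{prop:power} shows that $\HH^2$ is positive definite. Finally, $\Delta_1(\HH^\lambda)=\lambda$, which excludes $\lambda\le0$.
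\end{proof}

For $\lambda>2$ there is no representing measure, but there is still a signed density.

\begin{prop}\label{prop:density}
For $\lambda>1$ and every polynomial $P$ we have $\HH^\lambda(P)=\int_\RR P(x)w_\lambda(x)\,dx$, where
\[
w_\lambda(x)=\frac1\pi|x|^{\lambda-1}|G(x)|^\lambda\sin(\lambda\theta(x)).
\]
\end{prop}

\begin{proof}
For $z\in\CC^+$ and $k\ge0$,
\[
G(z)-\sum_{n=0}^{k-1}\frac{\HH_n}{z^{n+1}}
=\frac1{z^k}\int_\RR\frac{t^k\varphi(t)}{z-t}\,dt
=-\frac i{z^k}\int_0^\infty e^{izs}\biggl(\int_\RR e^{-ist}t^k\varphi(t)\,dt\biggr)ds .
\]
The inner integral is an integrable function of $s$, so the right side is $O(|z|^{-k})$ uniformly in $\CC^+$. Since $k$ is arbitrary, \eqref{eq:expansion} holds for $G$ uniformly as $z\to\infty$ in the closed upper half-plane. The same is then true of $G^{[\lambda]}$, with the moments of $\HH^\lambda$. By \eqref{eq:G} we have $\Im G<0$ on $\RR$, so $G^{[\lambda]}$ is continuous on the closed upper half-plane.

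Let $\Gamma_r$ be the upper semicircle from $r$ to $-r$. By Cauchy's theorem,
\[
\int_{-r}^rx^nG^{[\lambda]}(x)\,dx=-\int_{\Gamma_r}z^nG^{[\lambda]}(z)\,dz .
\]
On $\Gamma_r$ the integrand is the sum of a real polynomial, the term $(\HH^\lambda)_n/z$, and an error $O(r^{-2})$. The polynomial contributes a real number. Hence the imaginary part of the right side tends to $-\pi(\HH^\lambda)_n$ as $r\to\infty$.

By \eqref{eq:polar} and \eqref{eq:B} we have $\Im G^{[\lambda]}(x)=-\pi w_\lambda(x)$. It remains to note that the integrals converge absolutely. Indeed, $|\sin\lambda\theta|\le\frac\pi2\lambda\sin\theta$ and \eqref{eq:cossin} give $|w_\lambda|\le\frac\pi2\lambda|xG|^{\lambda-1}\varphi$, and $xG(x)$ is bounded.
\end{proof}

For example, the density of $\HH^2$ is
\[
w_2(x)=2xR(x)\varphi(x)=\sqrt{\frac2\pi}\,xe^{-x^2}\int_0^xe^{t^2/2}\,dt .
\]
It has a double zero at the origin, and for $\lambda$ slightly larger than $2$ the density becomes negative near that point. We now separate the two competing terms. Define continuous even functions on $\RR$ by
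\[
a(x)=\frac{R(x)}x,\qquad b(x)=|G(x)|\frac{\theta(x)}{\sin\theta(x)},\qquad m(x)=|xG(x)|.
\]
By \eqref{eq:G} and \eqref{eq:theta},
\begin{equation}\label{eq:ab0}
0<a(x)\le a(0)=1,\qquad b_0:=b(0)=\Bigl(\frac\pi2\Bigr)^{3/2}.
\end{equation}
Moreover, $G$ has no real zeros and $xG(x)\to1$ as $x\to\pm\infty$. Thus there is a constant $C\ge1$ such that
\begin{equation}\label{eq:bounds}
a(x)\ge\frac{1}{C(1+|x|)^2},\qquad b(x)\le\frac C{1+|x|},\qquad \frac{\min(|x|,1)}{C}\le m(x)\le C .
\end{equation}

\begin{lem}\label{lem:split}
For $0<\ep\le1/2$ we have
\[
w_{2+\ep}(x)=m(x)^\ep\varphi(x)\bigl(2x^2a(x)S_\ep(x)-\ep|x|\,b(x)T_\ep(x)\bigr),
\]
where $S_\ep$ and $T_\ep$ are positive functions that tend to $1$ uniformly on $\RR$ as $\ep\to0$.
\end{lem}

\begin{proof}
Substitute $\sin((2+\ep)\theta)=2\cos\theta\sin((1+\ep)\theta)-\sin(\ep\theta)$ into the definition of $w_{2+\ep}$ and use \eqref{eq:cossin}. This gives the formula with
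\[
S_\ep=\frac{\sin((1+\ep)\theta)}{\sin\theta}=\cos(\ep\theta)+\cot\theta\sin(\ep\theta),\qquad T_\ep=\frac{\sin(\ep\theta)}{\ep\theta}.
\]
Since $0<\theta\le\pi/2$, we have $0\le\cot\theta\sin(\ep\theta)\le\ep$. The claims about $S_\ep$ and $T_\ep$ follow.
\end{proof}

\section{Hankel matrices near the critical exponent}\label{sec:critical}

In this section we prove Theorem~\ref{thm:critical}. We fix $c>0$ and put
\[
\lambda=2+\ep,\qquad n=\flr{c/\ep^2}.
\]
All limits are taken as $\ep\downarrow0$, possibly along a sequence. Thus $\ep\sqrt n\to\sqrt c$ and $\ep\log n\to0$. By \eqref{eq:ab0}, the constants in the theorem are
\begin{equation}\label{eq:cj}
c_j=(2\kappa_j/b_0)^2 .
\end{equation}

The matrix $M_n(\HH^\lambda)$ is the matrix of the quadratic form $P\mapsto\HH^\lambda(P^2)$ on polynomials of degree at most $n$. To such a polynomial we associate the function
\[
g(y)=xP(x)\sqrt{\varphi(x)},\qquad x=y/\sqrt n .
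\]
This is a linear isomorphism onto $U_n=\{g\in V_n^1:g(0)=0\}$. By Proposition~\ref{prop:density} and Lemma~\ref{lem:split},
\begin{equation}\label{eq:form}
\sqrt n\,\HH^\lambda(P^2)=2I_\ep(g)-\ep\sqrt n\,J_\ep(g),
\end{equation}
where
\begin{align*}
I_\ep(g)&=\int_\RR g(y)^2p_\ep(y)\,dy,& p_\ep(y)&=(a\,S_\ep\,m^\ep)(y/\sqrt n),\\
J_\ep(g)&=\int_\RR\frac{g(y)^2}{|y|}q_\ep(y)\,dy,& q_\ep(y)&=(b\,T_\ep\,m^\ep)(y/\sqrt n).
\end{align*}
So it suffices to find the signature of the right side of \eqref{eq:form} on $U_n$. We begin with estimates for the two weights, which are positive for $y\ne0$.

\begin{lem}\label{lem:weights}
There is a constant $C_1$ such that the following hold for small $\ep$.
\begin{enumerate}
\item For each $y\ne0$ we have $p_\ep(y)\to1$ and $q_\ep(y)\to b_0$.
\item We have $\sup p_\ep\le1+o(1)$ and $\sup q_\ep\le C_1$.
\item We have $q_\ep(y)\le C_1(1+|y|/\sqrt n)\,p_\ep(y)$ for all $y$.
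\item For $\gamma>1$ and $\delta>0$ there is $\eta>0$, independent of $\ep$, such that $p_\ep(y)\ge\eta e^{-(\gamma-1)y^2/(2n)}$ for $|y|\ge\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:bounds} we have $m^\ep\le C^\ep$ everywhere. For fixed $\delta>0$ and small $\ep$ we also have
\[
m(y/\sqrt n)^\ep\ge\Bigl(\frac{\delta}{C\sqrt n}\Bigr)^\ep\qquad(|y|\ge\delta).
\]
Both bounds tend to $1$. Together with \eqref{eq:ab0}, \eqref{eq:bounds} and Lemma~\ref{lem:split}, this gives (1) and (2). Part (3) follows from $b(x)/a(x)\le C^2(1+|x|)$. Part (4) holds because $(1+|x|)^2e^{-(\gamma-1)x^2/2}$ is bounded.
\end{proof}

We first produce negative eigenvalues.

\begin{prop}\label{prop:upper}
If $c>c_j$, then $M_n(\HH^\lambda)$ has at least $j$ negative eigenvalues for all small $\ep$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sloshing} there is a $j$-dimensional space $W\subset\PW^0$ on which $D(g)\ge\norm g^2/\kappa_j$. Let $e(y)=(\sin y)/y$, which lies in $\PW_1$. By Lemma~\ref{lem:V}(3) we have $(\Pi_n^1e)(0)\to1$. For large $n$ we can therefore define a linear map $\Phi_n:W\to U_n$ by
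\[
\Phi_ng=\Pi_n^1g-\frac{(\Pi_n^1g)(0)}{(\Pi_n^1e)(0)}\,\Pi_n^1e .
\]
Since $g(0)=0$, the same lemma shows that $\Phi_ng\to g$ in $L^2$ and uniformly on $\RR$.

We claim that for small $\ep$ the form \eqref{eq:form} is negative at $\Phi_ng$ for every unit vector $g\in W$. This implies that $\Phi_n$ is injective and proves the proposition.

Suppose the claim is false. Then along some sequence $\ep\to0$ there are unit vectors $f_\ep\in W$ such that the form is nonnegative at $g_\ep=\Phi_nf_\ep$. As $W$ is finite dimensional, we may assume that $f_\ep$ converges to a unit vector $g\in W$. Then $g_\ep\to g$ in $L^2$ and uniformly. Lemma~\ref{lem:weights}(2) gives $\limsup I_\ep(g_\ep)\le1$. Lemma~\ref{lem:weights}(1) and Fatou's lemma give $\liminf J_\ep(g_\ep)\ge b_0D(g)\ge b_0/\kappa_j$. Hence, by \eqref{eq:cj},
\[
\limsup\bigl(2I_\ep(g_\ep)-\ep\sqrt n\,J_\ep(g_\ep)\bigr)\le2-\frac{\sqrt c\,b_0}{\kappa_j}<0,
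\]
a contradiction.
\end{proof}

For the opposite bound we need a compactness lemma. The weight $p_\ep$ tends to zero both at the origin and at infinity, so a bound on $I_\ep$ does not directly control the $L^2$ norm. We get around this by passing to the spaces $V_n^\gamma$ with $\gamma>1$.

\begin{lem}\label{lem:compact}
Suppose that $g_\ep\in U_n$ and $I_\ep(g_\ep)=1$ along a sequence $\ep\to0$. Then along a subsequence $g_\ep$ converges locally uniformly to a function $g\in\PW^0$ with
\[
\norm g\le1,\qquad J_\ep(g_\ep)\to b_0D(g).
\]
\end{lem}

\begin{proof}
Fix $\gamma>1$ and let
\[
h_\ep^\gamma(y)=g_\ep(y)e^{-(\gamma-1)y^2/(4n)} .
\]
This function lies in $V_n^\gamma$ and vanishes at $0$. Choose $\delta>0$ with $3\gamma\delta^2=1/2$. By Lemma~\ref{lem:V}(1) and Lemma~\ref{lem:weights}(4),
\[
\int_{|y|\le\delta}(h_\ep^\gamma)^2\,dy\le\frac12\norm{h^\gamma_\ep}^2,\qquad
\int_{|y|\ge\delta}(h_\ep^\gamma)^2\,dy\le\frac{I_\ep(g_\ep)}\eta=\frac1\eta .
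\]
Thus $\norm{h_\ep^\gamma}^2\le2/\eta$. By Lemma~\ref{lem:V}(1), the derivatives of the $h_\ep^\gamma$ are also bounded in $L^2$.

Take $\gamma=2$. By the Arzel\`a--Ascoli theorem, a subsequence of $h_\ep^\gamma$ converges locally uniformly to a continuous function $g$ with $g(0)=0$. The Gaussian factors tend to $1$ locally uniformly. Hence along this subsequence $g_\ep\to g$ locally uniformly, and so does $h_\ep^\gamma$ for every $\gamma>1$. Being bounded in $L^2$, each family $h_\ep^\gamma$ also converges weakly to $g$. Lemma~\ref{lem:V}(2) gives $g\in\PW_{\sqrt\gamma}$ for every $\gamma>1$, so $g\in\PW^0$. By Lemma~\ref{lem:weights}(1) and Fatou's lemma, $\norm g\le1$.

It remains to find the limit of $J_\ep(g_\ep)$. Fix $Y>0$. Lemma~\ref{lem:V}(1), applied to $h_\ep^\gamma$ with $\gamma=2$, shows that the functions $g_\ep(y)^2/|y|$ are uniformly bounded on $[-Y,Y]$. By dominated convergence,
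\[
\int_{|y|\le Y}\frac{g_\ep(y)^2}{|y|}q_\ep(y)\,dy\longrightarrow b_0\int_{|y|\le Y}\frac{g(y)^2}{|y|}\,dy .
\]
By Lemma~\ref{lem:weights}(3),
\[
\int_{|y|>Y}\frac{g_\ep(y)^2}{|y|}q_\ep(y)\,dy\le C_1\Bigl(\frac1Y+\frac1{\sqrt n}\Bigr)I_\ep(g_\ep)=C_1\Bigl(\frac1Y+\frac1{\sqrt n}\Bigr).
\]
Letting $\ep\to0$ and then $Y\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
If $c<c_j$, then $M_n(\HH^\lambda)$ has fewer than $j$ nonpositive eigenvalues for all small $\ep$.
\end{prop}

\begin{proof}
Suppose not. Then along a sequence $\ep\to0$ there are $j$-dimensional subspaces of $U_n$ on which $2I_\ep\le\ep\sqrt n\,J_\ep$. In each of them choose a basis $g_{\ep,1},\dots,g_{\ep,j}$ that is orthonormal for $I_\ep$. By Lemma~\ref{lem:compact} we may assume that each $g_{\ep,i}$ converges locally uniformly to some $g_i\in\PW^0$.

Let $(t_1,\dots,t_j)\in\RR^j$ be a unit vector. The functions $g_\ep=\sum_it_ig_{\ep,i}$ satisfy $I_\ep(g_\ep)=1$ and converge locally uniformly to $g=\sum_it_ig_i$. Applying Lemma~\ref{lem:compact} to them, we obtain
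\[
\norm g\le1,\qquad 2\le\sqrt c\,b_0D(g).
\]
In particular $g\ne0$. Thus $g_1,\dots,g_j$ span a $j$-dimensional subspace of $\PW^0$ on which $D(g)\ge2\norm g^2/(\sqrt c\,b_0)$. By \eqref{eq:minmax} we get $1/\kappa_j\ge2/(\sqrt c\,b_0)$. In view of \eqref{eq:cj} this says $c\ge c_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Since $\kappa_i\to\infty$, the number $j=\#\{i:c_i<c\}$ is finite, and $c<c_{j+1}$. For small $\ep$, the matrix $M_n(\HH^\lambda)$ has at least $j$ negative eigenvalues by Proposition~\ref{prop:upper}, and at most $j$ nonpositive eigenvalues by Proposition~\ref{prop:lower}. This proves the first statement.

If $c<c_1$, then $M_n(\HH^\lambda)$ is positive definite for small $\ep$, so $N(\lambda)>n$. By Lemma~\ref{lem:sloshing} we have $c_1<c_2$. If $c_1<c<c_2$, then $\Delta_n(\HH^\lambda)<0$ for small $\ep$, so $N(\lambda)\le n$. Letting $c$ tend to $c_1$ from both sides, we obtain $\ep^2N(2+\ep)\to c_1$.
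\end{proof}

\section{Indices of other classical functionals}\label{sec:other}

In this section we apply Theorem~\ref{thm:index} to other weights. Examples of indices are also studied in \cite{Chammam}, and we do not claim that every special case below is new. Our first result shows that the value $2$ is shared by a large class of even weights.

\begin{prop}\label{prop:unimodal}
Let $u$ be represented by a measure $\mu$ with an even density $w$ that is nonincreasing on $(0,\infty)$. Then $\Ind(u)\ge2$. If moreover $w$ is bounded and $\mu$ is the only representing measure, then $\Ind(u)=2$.
\end{prop}

\begin{proof}
The measure $\mu$ is a mixture of uniform distributions on intervals $[-r,r]$. The real part of $\int_{-r}^rdt/(z-t)$ is $\log|(z+r)/(z-r)|$, which has the sign of $\Re z$. Hence $\Re G_\mu(z)$ has the sign of $\Re z$, and $\theta_\mu\le\pi/2$ by \eqref{eq:phase}. Theorem~\ref{thm:index} gives $\Ind(u)\ge2$.

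Under the additional assumptions, let $\lambda=\Ind(u)=\pi/\norm{\theta_\mu}_\infty$, and let $\nu$ be the measure from Proposition~\ref{prop:power}. Since $w$ is even, $|G_\mu(iy)|=\int yw(t)\,dt/(y^2+t^2)\le\pi\sup w$. For $0<y\le1$ we get
\[
y\int_\RR\frac{d\nu(t)}{1+t^2}\le|G_\nu(iy)|=y^{\lambda-1}|G_\mu(iy)|^\lambda\le(\pi\sup w)^\lambda y^{\lambda-1}.
\]
Letting $y\to0$ shows that $\lambda\le2$.
\end{proof}

For example, the weights $1/\cosh x$ and $e^{-|x|^p}$ with $p\ge1$ have index $2$. In the next theorem, each weight is normalized to have total mass $1$.

\begin{thm}\label{thm:classical}
Let $\alpha,\beta>-1$.
\begin{enumerate}
\item The Laguerre weight $x^\alpha e^{-x}$ on $(0,\infty)$ and the generalized Hermite weight $|x|^{2\alpha+1}e^{-x^2}$ on $\RR$ both have index
\[
\max\Bigl(1,\frac1{\alpha+1}\Bigr).
\]
\item The Jacobi weight $(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$ has index
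\[
\max\Bigl(-\alpha,\ -\beta,\ \frac12+\frac1\pi\arctan|\rho|\Bigr)^{-1},
\]
where
\[
\rho=\frac1\pi\int_0^1\frac{(1+t)^\alpha(1-t)^\beta-(1-t)^\alpha(1+t)^\beta}{t}\,dt .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:moment}(3), each of these functionals has a unique representing measure $\mu$, so we only have to find $\norm{\theta_\mu}_\infty$. Let $w$ be the normalized weight. By \eqref{eq:plemelj}, inside the support of the Laguerre or Jacobi weight we have
\begin{equation}\label{eq:cot}
\frac{G_\mu(x)}{w(x)}=\pi\cot A_\mu(x)-i\pi .
\end{equation}
Outside the support, $G_\mu(x)$ is real and has the sign of $x$, so $\theta_\mu(x)=0$. We continue $w$ analytically from the interior of the support to $\CC^+$.

For the Laguerre weight, integration by parts and $(xw)'=(\alpha+1-x)w$ give $zG_\mu'=(\alpha-z)G_\mu+1$. Equivalently,
\[
\Bigl(\frac{G_\mu}w\Bigr)'=\frac1{zw}.
\]
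By \eqref{eq:cot}, $A_\mu$ decreases on $(0,\infty)$, so $\norm{\theta_\mu}_\infty=A_\mu(0+)$. If $\alpha\ge0$, then $1/(xw)$ is not integrable at $0$, and $A_\mu(0+)=\pi$. If $\alpha<0$, it is integrable, so $G_\mu/w$ has a limit $\ell$ as $z\to0$ in the closed upper half-plane. Approaching from the right, we see that $\Im\ell=-\pi$. On the negative axis we have $G_\mu<0$ and $w=|w|e^{i\pi\alpha}$, so $\ell=|\ell|e^{-i\pi(1+\alpha)}$. Hence $A_\mu(0+)=\pi(1+\alpha)$, which gives the Laguerre case.

If $\mu$ is the Laguerre measure and $\tilde\mu$ is the generalized Hermite measure, then $G_{\tilde\mu}(z)=zG_\mu(z^2)$ in the first quadrant. Since $\tilde\mu$ is even, $\theta_{\tilde\mu}(x)=\theta_\mu(x^2)$ for all $x\ne0$. This proves (1).

For the Jacobi weight, $((1-x^2)w)'=(\beta-\alpha-(\alpha+\beta+2)x)w$, and the same computation gives
\[
\Bigl(\frac{G_\mu}w\Bigr)'=\frac{\alpha+\beta+1}{(1-z^2)w}.
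\]
Thus $A_\mu$ is monotone on $(-1,1)$, and
\[
\norm{\theta_\mu}_\infty=\max\bigl(A_\mu(1-),\ A_\mu(0),\ \pi-A_\mu(0),\ \pi-A_\mu(-1+)\bigr).
\]
If $\alpha\ge0$, then $\alpha+\beta+1>0$ and the derivative is not integrable at $1$, so $A_\mu(1-)=0$. If $\alpha<0$, then $G_\mu/w$ has a limit $\ell$ at $1$, with $\Im\ell=-\pi$. To the right of $1$ we have $G_\mu>0$ and $w=|w|e^{-i\pi\alpha}$, so $\ell=|\ell|e^{i\pi\alpha}$. In both cases $A_\mu(1-)=\pi\max(-\alpha,0)$. By reflection, $\pi-A_\mu(-1+)=\pi\max(-\beta,0)$. Finally, \eqref{eq:plemelj} and \eqref{eq:cot} give $\cot A_\mu(0)=\rho$, so the larger of $A_\mu(0)$ and $\pi-A_\mu(0)$ is $\pi/2+\arctan|\rho|$. This proves (2).
\end{proof}

\begin{remark}
Suppose that the unique representing measure $\mu$ of a positive definite functional $u$ has an isolated atom at some $x_0\ne0$. On the side of $x_0$ facing the origin, $xG_\mu(x)$ is negative near $x_0$. Hence $\norm{\theta_\mu}_\infty=\pi$ and $\Ind(u)=1$. This applies to the positive definite Charlier, Meixner and little $q$-Jacobi functionals.
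\end{remark}

\section{Further study}\label{sec:further}

We close with several questions that our methods leave unanswered.
\begin{enumerate}
\item Theorem~\ref{thm:critical} gives only the leading term of $N(\lambda)$, and the compactness argument gives no error bound. The values in the introduction suggest a second term of order $(\lambda-2)^{-1}$. Is there such a term, and what is its coefficient?

\item The proof of Theorem~\ref{thm:critical} rests on the sine kernel limit and on the corner of $\theta$ at the origin. Both features are shared by many of the weights in Proposition~\ref{prop:unimodal}. For which of them do the sloshing eigenvalues govern the loss of positivity? What replaces these eigenvalues for the Laguerre weights with $-1<\alpha<0$?

\item For an indeterminate moment problem, the maximum in Theorem~\ref{thm:index} is taken over an infinite-dimensional set. Is the maximizing measure unique? Can it be found for the Stieltjes--Wigert functional?

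\item The even moments $1,2,7,36,249,\dots$ of $\HH^2$ count ordered pairs of perfect matchings by total size. It would be interesting to have a combinatorial interpretation of $\Delta_n(\HH^2)$ that makes its positivity evident.
\end{enumerate}

\end{document}
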